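\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Supp}{Supp}
\newcommand{\op}{\mathrm{op}}
\newcommand{\T}{\mathcal T}

\title[Self-dual lower Bruhat intervals]{Self-dual lower Bruhat intervals in Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E16 (primary), 20F55, 14M15 (secondary)}
\keywords{Bruhat order, Coxeter group, Special matching, Self-dual poset}

\begin{document}

\begin{abstract}
We determine which lower Bruhat intervals of an irreducible Weyl group are self-dual posets. As a consequence we answer a question of Gaetz and Gao: self-duality in Weyl groups is not characterized by pattern avoidance, although it is in type $B$.
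\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Carrell and Peterson \cite{Car}, a lower Bruhat interval $[e,w]$ of a Weyl group is rank-symmetric exactly when the Schubert variety of $w$ is rationally smooth. It is natural to ask when this numerical symmetry comes from an anti-automorphism of the poset.

Gaetz and Gao \cite{GG1} solved this problem for the symmetric group. They proved that $[e,w]$ is self-dual if and only if $w$ is a product of longest elements of a particular shape, which they call polished, and if and only if $w$ avoids six patterns. They also showed that polished elements have self-dual intervals in every finite Coxeter group, and that the converse fails in type $B_2$. They left the other types open, and asked whether self-duality in Weyl groups is characterized by pattern avoidance in the sense of Billey and Postnikov \cite{BP}.

Here we solve the problem for all irreducible Weyl groups. The answer is an explicit list in types $B$ and $F$, and an explicit test on Dynkin diagrams in types $D$ and $E$.

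Our main construction resembles the description of special matchings by Caselli and Marietti \cite{CM}. A special matching acts on the middle term of a factorization, and the result does not depend on the factorization. In the simplest case it is a map $xy\mapsto xsy$, where the generator $s$ commutes with everything that can be moved between $x$ and $y$; these maps are the middle multiplications of \cite{GG2}. Our map has, in place of $s$, the longest element of the subgroup shared by the two factors. This element need not be central, so the map is no longer well defined in $W$. It becomes well defined with values in another Coxeter group, obtained by twisting the diagram as Brady, McCammond, M\"uhlherr and Neumann \cite{BMMN} do in their work on the isomorphism problem. When no twist is needed, one recovers the self-duality of polished elements.

We combine this construction with the structure theory of rationally smooth elements of Richmond and Slofstra \cite{RS1}. In the simply laced case it follows that the dual of every rank-symmetric lower interval is again a lower interval, in general of a different group. The classification in \cite{CM} then lets us decide when the two intervals are isomorphic.

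As an application, we show that the question of Gaetz and Gao has a negative answer, and we find the types in which self-duality passes to patterns.

\section{Statements of main results}

Let $(W,S)$ be a Coxeter system; Weyl groups are always finite. If $W_J$ is finite, $\omega_J$ denotes its longest element, and $\sigma_J(s)=\omega_Js\omega_J$ for $s\in J$. We abbreviate $\omega_{\{s_1,s_2\}}$ to $\omega_{12}$, and so on. For $w\in W$ and $I\subseteq S$, we set $\Supp(w)=\{s\in S\colon s\le w\}$, and $w[I]$ is the maximum of $[e,w]\cap W_I$. The dual of a poset $P$ is $P^{\op}$. We call $w$ \emph{self-dual} if $[e,w]\cong[e,w]^{\op}$, and \emph{rationally smooth} if $[e,w]$ is rank-symmetric.

\begin{defi}
The graph $G(w)$ has vertex set $\Supp(w)$, with $s$ and $t$ joined if $st\neq ts$ and $st,ts\le w$. The \emph{factors} of $w$ are the elements $w[I]$, where $I$ is a connected component of $G(w)$. We say that $w$ is \emph{connected} if $G(w)$ is.
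\end{defi}

The next notion is a linearly ordered variant of the staircase diagrams of \cite{RS2}.

\begin{defi}
A \emph{tower} is a sequence $\T=(J_1,\dots,J_k)$ of subsets of $S$, each generating a finite group, such that $J_i\cap J_l\subseteq J_j$ whenever $i<j<l$. We let $K_i=J_i\cap J_{i+1}$, $K_k=\emptyset$, and
\[
w_\T=\omega_{J_1}\omega_{K_1}\,\omega_{J_2}\omega_{K_2}\cdots\omega_{J_k}.
\]
\end{defi}

\begin{defi}\label{dualtower}
Given a tower $\T$, take disjoint copies $J_i^*=\{s^{(i)}\colon s\in J_i\}$, and let $S^*$ be their union modulo the identifications
\[
\sigma_{K_i}(s)^{(i)}=\sigma_{J_{i+1}}(s)^{(i+1)}\qquad(s\in K_i).
\]
Let $(W^*,S^*)$ be the Coxeter system in which $s^{(i)}t^{(i)}$ has the order of $st$, and generators lying in no common $J_i^*$ commute. The \emph{dual tower} is the tower $\T^*=(J_1^*,\dots,J_k^*)$ of $W^*$.
\end{defi}

This makes sense because consecutive copies are identified along a partial bijection that preserves the orders of products.

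We number the generators along the Coxeter graph as $s_0,\dots,s_{m-1}$ in type $B_m$, with $s_0s_1$ of order $4$, and as $s_1,\dots,s_4$ in type $F_4$. For $B_2$ and $F_4$ both numberings are allowed.

\begin{defi}
A connected element $w$ of a Weyl group is \emph{basic} if $w$ or $w^{-1}$ is of one of the following kinds.
\begin{itemize}
\item[(I)] $\omega_J\omega_{J\cap J'}\omega_{J'}$, where the elements of $J\cap J'$ commute. These are the \emph{polished} connected elements.
\item[(II)] $xs_0y$, with support of type $B_m$ and $x,y\in\langle s_1,\dots,s_{m-1}\rangle$, where the same product is polished in the group of type $A_m$ in which $s_0s_1$ has order $3$.
\item[(III)] $\zeta=s_0s_1s_2\,\omega_{01}$, with support of type $B_3$.
\item[(IV)] $\omega_{12}s_2\omega_{23}s_3\omega_{34}$, or $\omega_{123}\omega_{23}\omega_{234}$, or $s_3s_2s_1\omega_{23}s_4s_3s_2$, in type $F_4$.
\end{itemize}
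\end{defi}

\begin{thm*}
\leavevmode
\begin{itemize}
\item For every tower $\T$ of any Coxeter group, $[e,w_\T]^{\op}\cong[e,w_{\T^*}]$.
\item In a simply laced Weyl group, the rationally smooth elements are the elements $w_\T$. Such an element is self-dual if and only if some graph isomorphism $G(w_\T)\to G(w_{\T^*})$ turns each factor of $w_\T$ into a factor of $w_{\T^*}$ or into the inverse of one.
\item In types $A_n$, $B_n$ and $F_4$, an element is self-dual if and only if all its factors are basic.
\item Let $W$ be an irreducible Weyl group. Some self-dual element of $W$ has a pattern that is not self-dual if and only if $W$ has type $D_n$ with $n\ge5$, $E_6$, $E_7$ or $E_8$. In type $B_n$, an element is self-dual if and only if all its patterns of rank at most $4$ are.
\end{itemize}
\end{thm*}

In the remaining type $G_2$, as in any dihedral group, all elements are self-dual. The type $A$ case of the third statement is due to \cite{GG1}.

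\section{Notation, definitions and background}

Our reference for Coxeter groups is \cite{BB}, and we use the Subword, Lifting, Deletion and Strong Exchange Properties freely. The descent sets of $w$ are $D_L(w)$ and $D_R(w)$. We write $w=w^Jw_J$ for the parabolic factorization, with $w^J\in W^J$ and $w_J\in W_J$. The map $w\mapsto w^J$ preserves the order. The existence of $w[I]$ is proved in \cite[Lemma~7]{Hom}.

The \emph{Bruhat graph} has an edge $x\to y$ whenever $x^{-1}y$ is a reflection and $\ell(x)<\ell(y)$. Exactly $\ell(y)$ edges end at $y$, and their sources arise by deleting one letter from a fixed reduced expression of $y$. A \emph{reversal} is a bijection $f$ between lower intervals such that $x\to y$ if and only if $f(y)\to f(x)$. Every reversal is an anti-isomorphism of posets.

\begin{thm}[\cite{Dy}]\label{dyer}
\leavevmode
\begin{enumerate}
\item A poset isomorphism between Bruhat intervals is an isomorphism of their Bruhat graphs.
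\item Let $P$ be a reflection subgroup, with its canonical Coxeter generators. Every coset $xP$ has a unique shortest element $x_0$, and $p\mapsto x_0p$ identifies the Bruhat graph of $P$ with the subgraph induced on $xP$.
\end{enumerate}
\end{thm}

\begin{lem}\label{regular}
Let $w$ lie in a Weyl group, and let $f$ be an anti-isomorphism from $[e,w]$ to a lower interval of any Coxeter group. Then $f$ is a reversal and $w$ is rationally smooth.
\end{lem}
\begin{proof}
Multiplication by $\omega_S$ reverses the Bruhat graph, so $f$ is a reversal by Theorem~\ref{dyer}(1). Each $x\le w$ therefore lies on $\ell(x)+\ell(f(x))=\ell(w)$ edges inside $[e,w]$. By \cite{Car}, this regularity is equivalent to rational smoothness.
\end{proof}

\begin{pro}[{\cite[Section~3]{BCM}}]\label{coatoms}
Two distinct elements of a Coxeter group never cover three common elements. An interval with only two coatoms is dihedral; hence $x$ covers at least three elements if $|\Supp(x)|\ge3$.
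\end{pro}

A \emph{special matching} of $w$ is an involution $M$ of $[e,w]$ such that each $\{x,M(x)\}$ is a covering pair, and $M(x)\le M(y)$ whenever $y$ covers $x$ and $M(x)\ne y$. An example is $\lambda_s\colon x\mapsto sx$, for $s\in D_L(w)$. In simply laced groups of rank two all special matchings are multiplications by a generator, so the main theorem of \cite{CM} specializes as follows.

\begin{thm}[\cite{CM}]\label{special}
Let $W$ be simply laced, $M$ a special matching of $w$, and $s=M(e)$. There are $A,B\subseteq S$ with $A\cup B=S$ and $A\cap B=\{t\in S\colon st=ts\}$ such that $[e,w]\subseteq W_AW_B$ and
\[
M(xy)=xsy\qquad\text{for all }x\in W_A,\ y\in W_B\text{ with }xy\le w.
\]
\end{thm}

The last result that we quote is from \cite[Sections~3 and~5]{RS1}. It builds on \cite{Gas}, \cite{Bil}, \cite{BP} and \cite{OY}.

\begin{thm}\label{structure}
Let $w\ne e$ be a rationally smooth element of a Weyl group. There is $r\in\Supp(w)$ such that, setting
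\[
u=w^{S\setminus\{r\}},\qquad v=w_{S\setminus\{r\}},\qquad L=\Supp(u),\qquad K=L\setminus\{r\},
\]
we have $K\subseteq D_L(v)$. For any such $r$, the element $v$ is rationally smooth, $L$ is connected, and $u=\omega_L\omega_K$ if $L$ is simply laced.

If $\Supp(w)$ is connected then, after possibly replacing $w$ by $w^{-1}$, one can take $r$ to be a leaf of $\Supp(w)$. In this case either $u=\omega_L\omega_K$, or $L$ has type $G_2$, or one of the following holds:
\begin{itemize}
\item[(a)] $L$ has type $B_m$, $m\ge2$, and $u=s_{m-1}\cdots s_1s_0$;
\item[(b)] $L$ has type $B_m$, $m\ge3$, and $u=s_{k-1}\cdots s_1s_0s_1\cdots s_{m-1}$ with $1\le k<m$;
\item[(c)] $L$ has type $F_4$ and $u=s_1s_2s_3s_4$.
\end{itemize}
\end{thm}

\section{Preliminary results}

Let $a,c\in W$ and $K=\Supp(a)\cap\Supp(c)$. If $K\subseteq D_R(a)\cap D_L(c)$, then $W_K$ is finite, and we call $a*c=a\omega_Kc$ the \emph{gluing} of $a$ and $c$ along $K$. Note that $[e,a]W_K=[e,a]$ and $W_K[e,c]=[e,c]$.

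\begin{lem}\label{glue}
Let $w=a*c$ be a gluing along $K$.
\begin{enumerate}
\item We have $[e,w]=[e,a][e,c]$. The factorization of an element as $xy$, with $x\le a$ and $y\le c$, is unique up to $(x,y)\mapsto(xk,k^{-1}y)$ with $k\in W_K$. The one with $x\in W^K$ is the parabolic factorization with respect to $\Supp(c)$.
\item The maps $x\mapsto x\omega_Kc$ and $y\mapsto a\omega_Ky$ are isomorphisms from $[e,a]$ and $[e,c]$ onto intervals with maximum $w$. The images of $x$ and $y$ coincide if and only if $x=ak$ and $y=\omega_Kk\omega_Kc$ for some $k\in W_K$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $C=\Supp(c)$. An element $x\le a$ of $W^K$ has no right descent in $C$, so it lies in $W^C$. In particular, lengths add in $w=a^Kc$, and
\[
[e,w]=[e,a^K][e,c]=[e,a^K]W_K[e,c]=[e,a][e,c].
\]
Since $W_{\Supp(a)}\cap W_C=W_K$, this proves (1).

The map $y\mapsto a^Ky$ is an order embedding of $W_C$. If $a^K\le z\le w$ then $z^C=a^K$, so $z\in a^K[e,c]$ by (1). Hence $[e,c]$ is mapped onto $[a^K,w]$. The other map is handled symmetrically, and the last assertion follows from (1).
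\end{proof}

We can now give the formula on which the paper rests, an analogue of the one in Theorem~\ref{special}.

\begin{pro}\label{middle}
Let $a*c\in W$ and $a'*c'\in W'$ be gluings along $K$ and $K'$, and let $\alpha\colon K\to K'$ be an isomorphism of Coxeter graphs. Let $f\colon[e,a]\to[e,a']$ and $g\colon[e,c]\to[e,c']$ be reversals such that
\[
f(xs)=f(x)\,\alpha(s),\qquad g(sy)=\sigma_{K'}(\alpha(s))\,g(y)\qquad(s\in K).
\]
Then
\[
h(xy)=f(x)\,\omega_{K'}\,g(y)\qquad(x\le a,\ y\le c)
\]
is a well-defined reversal from $[e,a*c]$ to $[e,a'*c']$.
\end{pro}
\begin{proof}
Since $\alpha(s)\omega_{K'}\sigma_{K'}(\alpha(s))=\omega_{K'}$, the right-hand side does not change when $(x,y)$ is replaced by $(xs,sy)$. So $h$ is well defined, by Lemma~\ref{glue}. The same construction applied to $f^{-1}$ and $g^{-1}$ gives the inverse of $h$. It is therefore enough to prove that $z_1\to z$ implies $h(z)\to h(z_1)$.

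Write $z=xy$ with $x\in W^K$, and let $C'=\Supp(c')$. As $x$ is minimal in $xW_K$, the element $f(x)$ is maximal in $f(x)W'_{K'}$. Hence $f(x)\omega_{K'}\in(W')^{C'}$. Either $z_1=xy_1$ with $y_1\to y$, or $z_1=x_1y$ with $x_1\to x$.

In the first case $g(y)\to g(y_1)$. Left multiplication by $f(x)\omega_{K'}$ adds the same amount to both lengths, so $h(z)\to h(z_1)$.

In the second case $f(x)\to f(x_1)$, so $h(z)$ and $h(z_1)$ differ by a reflection. Moreover $x_1\notin xW_K$, so $f(x_1)\notin f(x)W'_{K'}$ and
\[
h(z)^{C'}=f(x)^{K'}<f(x_1)^{K'}=h(z_1)^{C'}.
\]
This excludes $h(z_1)<h(z)$, and so $h(z)\to h(z_1)$.
\end{proof}

\begin{lem}\label{factors}
If the Coxeter graph of $W$ is a forest, then every $w\in W$ is obtained from its factors by repeated gluing along the empty set. The poset $[e,w]$ is the product of their lower intervals.
\end{lem}
\begin{proof}
Suppose that $G(w)$ is disconnected. We claim that $w=ac$, where $a,c\ne e$ have disjoint supports. This is clear if $\Supp(w)$ is disconnected in the Coxeter graph. Otherwise the tree $\Supp(w)$ has an edge $\{s,t\}$ with $ts\not\le w$. In a reduced expression of $w$ every $s$ precedes every $t$, so commutations move the letters on the $s$-side of this edge before the others. This proves the claim. Now no edge of $G(w)$ joins the two supports, and $[e,w]\cong[e,a]\times[e,c]$ by the Subword Property. We conclude by induction.
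\end{proof}

\begin{lem}\label{tower}
Let $\T=(J_1,\dots,J_k)$ be a tower and $I\subseteq S$. Then
\[
[e,w_\T]\cap W_I=W_{J_1\cap I}\cdots W_{J_k\cap I}.
\]
The edges of $G(w_\T)$ are the edges of the Coxeter graph that lie in some $J_i$. If $k\geq 2$, then $w_\T=\omega_{J_1}*w_{(J_2,\dots,J_k)}$ is a gluing along $K_1$.
\end{lem}
\begin{proof}
Let $k\ge2$ and $c=w_{(J_2,\dots,J_k)}$. By induction $[e,c]=W_{J_2}\cdots W_{J_k}$, so $J_2\subseteq D_L(c)$. Since $J_1\cap\Supp(c)=K_1$, we have $w_\T=\omega_{J_1}*c$, and Lemma~\ref{glue} gives the formula for $I=S$. The general formula follows by the Deletion Property. If $s$ and $t$ lie in no common $J_i$, then all the sets containing one of them precede all the sets containing the other. Taking $I=\{s,t\}$, we see that they are not joined in $G(w_\T)$.
\end{proof}

Two more lemmas deal with the kinds (II) and (III).

\begin{lem}\label{lower}
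Let $W$ have type $B_m$, and let $\overline W$ be the group of type $A_m$ on the same generators. If $x,y\in\langle s_1,\dots,s_{m-1}\rangle$, then the lower intervals of $xs_0y$ in $W$ and in $\overline W$ are isomorphic.
\end{lem}
\begin{proof}
Let $J=S\setminus\{s_0\}$. In both groups $W_J\cap s_0W_Js_0=\langle s_2,\dots,s_{m-1}\rangle$, and this subgroup commutes with $s_0$. So two words containing $s_0$ at most once are equal in $W$ if and only if they are equal in $\overline W$. By the Deletion Property, such a word is reduced in both groups or in neither, and $xs_0y$ has a reduced expression of this form. The Subword Property gives the isomorphism.
\end{proof}

\begin{lem}\label{zeta}
There is a reversal $f$ of $[e,\zeta]$ onto itself with $f(xs_0)=f(x)s_1$, $f(xs_1)=f(x)s_0$ and $f(s_2)=s_0\zeta$. Moreover $D_R(\zeta)=\{s_0,s_1\}$, $D_L(\zeta)=\{s_0,s_2\}$ and $s_2\zeta=\zeta s_1$.
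\end{lem}
\begin{proof}
Let $K=\{s_0,s_1\}$, and let $u_0=e$, $u_1=s_2$, $u_2=s_1s_2$, $u_3=s_0s_1s_2$. These elements lie in $W^K$, and $[e,\zeta]$ is the disjoint union of the cosets $u_iW_K$. Deleting a letter of $u_j$, we find that the edges between different cosets are
\[
u_ic_{ij}y\to u_jy\qquad(i<j,\ y\in W_K),
\]
where $c_{01}=c_{12}=c_{23}=e$, $c_{02}=s_1$, $c_{13}=s_0$ and $c_{03}=s_0s_1$. Let $\pi$ be the automorphism of $W_K$ that exchanges $s_0$ and $s_1$, and set
\[
f(u_iy)=u_{3-i}\,\pi(y)\,\omega_K.
\]
This involution reverses the edges inside each coset. It reverses the other edges because $c_{3-j,3-i}\,\pi(c_{ij})=e$ for all $i<j$. The remaining assertions follow from $s_2u_3=u_3s_1$, from $u_3<s_1u_3\in W^K$, and from the fact that $\omega_K$ is central in $W_K$.
\end{proof}

\section{Main results}

We begin with the duality for towers, and then treat the simply laced groups and the groups with linear Coxeter graph in turn.

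\begin{thm}\label{duality}
For every tower $\T=(J_1,\dots,J_k)$, the formula
\[
h(x_1\cdots x_k)=(\omega_{J_1}x_1\omega_{K_1})^{(1)}\cdots(\omega_{J_k}x_k\omega_{K_k})^{(k)}\qquad(x_i\in W_{J_i})
\]
defines a reversal from $[e,w_\T]$ to $[e,w_{\T^*}]$.
\end{thm}
\begin{proof}
The case $k=1$ is clear. For $k\ge2$, let $g$ be the reversal given by induction for $(J_2,\dots,J_k)$. Its formula shows that $g(sy)=\sigma_{J_2}(s)^{(2)}g(y)$ for $s\in J_2$. Put $f(x)=(\omega_{J_1}x)^{(1)}$ for $x\in W_{J_1}$, and $\alpha(s)=s^{(1)}$ for $s\in K_1$. The identifications in Definition~\ref{dualtower} are exactly the hypothesis on $g$ in Proposition~\ref{middle}, which yields $h$.
\end{proof}

\begin{exa}\label{D4}
Let $\T=(\{s_1,s_2\},\{s_2,s_3\},\{s_3,s_4\})$ in type $A_4$, so that $w_\T$ is the permutation $34521$. The identifications are $s_2^{(1)}=s_3^{(2)}=s_4^{(3)}$, and the three sets of $\T^*$ are the three edges of a diagram of type $D_4$. Thus the dual of $[e,34521]$ is a lower interval in type $D_4$. The graph $G(w)$ is an invariant of the poset $[e,w]$, so neither $w_\T$ nor $w_{\T^*}$ is self-dual.
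\end{exa}

\begin{thm}\label{smooth}
For an element $w$ of a simply laced Weyl group, the following are equivalent:
\begin{enumerate}
\item $w$ is rationally smooth;
\item $w=w_\T$ for some tower $\T$;
\item $[e,w]^{\op}$ is isomorphic to a lower interval of some Coxeter group.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{duality} and Lemma~\ref{regular} give (2)$\Rightarrow$(3)$\Rightarrow$(1). Assume (1), with $w\neq e$. Iterating Theorem~\ref{structure}, write $w=u_1\cdots u_n$. Here, with $L_j=\Supp(u_j)$ and $v_j=u_{j+1}\cdots u_n$, there is $r_j\in L_j\setminus\Supp(v_j)$ such that
\[
u_j=\omega_{L_j}\omega_{L_j\setminus\{r_j\}},\qquad L_j\setminus\{r_j\}\subseteq D_L(v_j).
\]
The sets $J_j=(L_1\cup\dots\cup L_j)\cap(L_j\cup\dots\cup L_n)$ form a tower $\T$, with $K_j=J_j\setminus\{r_j\}$. We claim that every $s\in J_j\setminus L_j$ commutes with all elements of $L_j$. This gives $\omega_{J_j}\omega_{K_j}=u_j$, and so $w=w_\T$.

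Let $i<j$ be maximal with $s\in L_i$, and let $x=u_{i+1}\cdots u_j$ and $C=\Supp(v_j)$. Then $x\in W^C$, $s\notin\Supp(x)$, and $s$ is a left descent of $v_i=xv_j$. Thus $sx>x$ and $sx\notin W^C$, so $sx=xs'$ for some $s'\in C$. Comparing supports gives $s'=s$. For $t\in\Supp(x)$ we get $st\le xs$, and then $st=ts$ by the Subword Property.
\end{proof}

\begin{thm}\label{criterion}
Let $\T$ be a tower of a simply laced Weyl group, $w=w_\T$ and $w^*=w_{\T^*}$. Then $w$ is self-dual if and only if some graph isomorphism $G(w)\to G(w^*)$ turns each factor of $w$ into a factor of $w^*$ or into the inverse of one.
\end{thm}
\begin{proof}
By Lemma~\ref{tower}, $G(w^*)$ is the Coxeter graph of $W^*$. Each component $I$ of $G(w)$ is the Coxeter graph of $W_I$, since the latter is a tree. A graph isomorphism therefore identifies the corresponding parabolic subgroups, and the statement makes sense. The condition is sufficient by Lemma~\ref{factors} and Theorem~\ref{duality}.

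Conversely, if $w$ is self-dual, there is a poset isomorphism $\varphi\colon[e,w]\to[e,w^*]$. It restricts to a graph isomorphism $G(w)\to G(w^*)$, which we use to identify the generators. Then $\varphi$ preserves supports, and we may restrict it to one component $I$. For each edge $\{s,t\}$ in $I$, the map $\varphi$ either fixes or exchanges $st$ and $ts$. We claim that the same alternative holds for all edges.

If not, there are edges $\{r,s\}$ and $\{s,t\}$ that behave differently. Restrict $\varphi$ to an isomorphism $[e,v]\to[e,v']$ inside the group $\langle r,s,t\rangle$, of type $A_3$. By Lemma~\ref{tower}, $[e,v]$ is this whole group, or the product of $\langle r,s\rangle$ and $\langle s,t\rangle$ in some order. Exchanging the names of $r$ and $t$ if needed, we have $r,s\in D_L(v)$. Composing $\varphi$ with inversion if needed, we may assume that $\varphi(rs)=rs$ and $\varphi(st)=ts$.

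Now apply Theorem~\ref{special} to the special matchings $N=\varphi\lambda_r\varphi^{-1}$ and $M=\varphi\lambda_s\varphi^{-1}$ of $v'$. For $N$ we have $N(e)=r$ and $N(s)=rs$. This forces $B=\{r,s,t\}$, so $N=\lambda_r$ and $rst=N(st)\le v'$. For $M$ we have $M(e)=s$, $M(r)=sr$ and $M(t)=ts$. This forces $A=\{s,t\}$ and $B=\{r,s\}$, so $rst\notin W_AW_B$ and $rst\not\le v'$. The contradiction proves the claim.

After composing with inversion, we may thus assume that $\varphi$ fixes all elements of $[e,w[I]]$ whose support has at most two elements. By Proposition~\ref{coatoms} and induction on the length, it fixes the others too. Hence $w[I]$ is the corresponding factor of $w^*$ or its inverse.
\end{proof}

In the rest of this section, $W$ has type $A_n$, $B_n$ or $F_4$. We first describe the part of the dual poset that we need.

Let $G^{\op}(w)$ be the graph on the coatoms of $[e,w]$ in which two coatoms are joined if they cover two common elements. An edge is \emph{heavy} if its ends are the only coatoms of an interval $[x,w]$ of length at least $4$. An \emph{obstruction} is one of the following subgraphs:
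\begin{itemize}
\item a vertex with three neighbours;
\item two heavy edges;
\item a path on four vertices whose middle edge is heavy, if $W$ has type $B_n$;
\item a path on four vertices whose first edge is heavy, if $W$ has type $F_4$.
\end{itemize}
If $[e,w]^{\op}\cong[e,w']$ with $w'\in W$, then $G^{\op}(w)\cong G(w')$ embeds in the Coxeter graph of $W$, and heavy edges go to edges labelled $4$. So there is no obstruction in this case.

We use two rules to find subgraphs of $G^{\op}(w)$; both respect heavy edges.
\begin{itemize}
\item[(R1)] If $K\subseteq D_R(w)$, then $wW_K$ is an interval anti-isomorphic to $W_K$. So the coatoms $ws$, for $s\in K$, carry a copy of the Coxeter graph of $K$, in which an edge labelled $4$ is heavy. The same holds on the left.
\item[(R2)] If $w=a*c$ is a gluing along $K$ then, by Lemma~\ref{glue}(2), $G^{\op}(w)$ contains $G^{\op}(a)$ and $G^{\op}(c)$. The vertex $as$ is identified with $\sigma_K(s)c$ for $s\in K$, and there are no other identifications.
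\end{itemize}
Also, by Lemma~\ref{zeta}, $G^{\op}(\zeta)$ is the path $s_0\zeta,\ \zeta s_0,\ \zeta s_1$, and its second edge is heavy.

\begin{pro}\label{basicdual}
Basic elements are self-dual.
\end{pro}
\begin{proof}
Let $\sigma_{J\cap J'}$ be trivial. Proposition~\ref{middle}, with $f(x)=\omega_Jx$ and $g(y)=y\omega_{J'}$, shows that
\begin{equation}\label{pol}
h(xy)=\omega_J\,x\,\omega_{J\cap J'}\,y\,\omega_{J'}\qquad(x\in W_J,\ y\in W_{J'})
\end{equation}
is a reversal of $[e,\omega_J*\omega_{J'}]$ onto itself. This covers kind (I) and the second element of kind (IV). Kinds (II) and (III) follow from Lemmas~\ref{lower} and~\ref{zeta}.

The first element of kind (IV) belongs to the tower $(\{s_1,s_2\},\{s_2,s_3\},\{s_3,s_4\})$. Since $\sigma_{\{s_2,s_3\}}$ is trivial, its dual is a copy of the same tower, and Theorem~\ref{duality} applies.

The third element is the gluing of $s_3s_2s_1\omega_{23}$ and $(s_2s_3s_4\omega_{23})^{-1}$ along $\{s_2,s_3\}$. Lemma~\ref{zeta} provides reversals for both terms, and these satisfy the hypotheses of Proposition~\ref{middle} when $\alpha$ exchanges $s_2$ and $s_3$.
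\end{proof}

\begin{pro}\label{noobstruction}
Let $w\in W$ be connected and rationally smooth. If $G^{\op}(w)$ has no obstruction, then $w$ is basic.
\end{pro}
\begin{proof}
We use induction on $|\Supp(w)|$, first in type $A$, where only Case~3 below occurs, and then in the other types. Generators are polished, so let $|\Supp(w)|\ge2$. The statement is invariant under inversion. We can thus take $r,u,v,L,K$ as in Theorem~\ref{structure}, with $r$ an end of the path $\Supp(w)$. Then $w=a*v$, where $a=u\omega_K$.

Let $z$ be the neighbour of $r$. Since $zr\le w$ and $r\notin\Supp(v)$, we have $z\in K$. So $K$ is a subpath of $\Supp(v)$ containing its end $z$. By Lemma~\ref{glue}(1), $v=w[\Supp(v)]$, so $v$ is connected. By (R2), neither $G^{\op}(a)$ nor $G^{\op}(v)$ has an obstruction. In particular $v$ is basic, and it is not of kind (IV) because its support is too small.

We first examine the alternatives (b) and (c) of Theorem~\ref{structure}. In both, $\omega_K$ is central in $W_K$, and the coatoms $as$ with $s\in K$ carry the Coxeter graph of $K$.
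\begin{itemize}
\item In (b) with $k\ge2$, the element $u$ commutes with $s_{k-2}$, so $s_{k-2}a=as_{k-2}$. By (R1) on the left, this coatom is joined to $s_{k-1}a\notin aW_K$. We get two heavy edges if $k=2$, and a vertex with three neighbours if $k\ge3$.
\item In (b) with $k=1$, we have $a=s_0s_1s_0y$ with $y=s_2\cdots s_{m-1}s_0\omega_K$, and lengths add. The coatoms $s_0a=s_1s_0y$ and $as_0=s_0s_1y$ both cover $s_0y$ and $s_1y$. If $m\ge4$, then $W$ has type $B_n$ and the path $s_0a,\ as_0,\ as_1,\ as_2$ is an obstruction.
\item In (c) we have $s_2u=us_1$, so $s_2a=as_1$. The path $as_3,\ as_2,\ as_1,\ s_1a$ is an obstruction.
\end{itemize}
Therefore $a=\omega_L$, or $u$ is as in (a), or $a$ is the element $\zeta$ of $W_L$. In the last case $K$ is the edge labelled $4$.

\smallskip
\emph{Case 1: $u$ is as in (a), or $v$ is of kind (II).}
If $u$ is as in (a), then $\Supp(w)$ has type $B$ with $s_0=r$, and $s_0$ occurs once in a reduced expression of $w$. If $v$ is of kind (II), then $s_1s_0\le v$ and $s_0s_1s_0\not\le v$. So $s_0\notin D_L(v)$ and $s_0\notin L$, and we reach the same conclusion, except that $s_0$ is now the other end of $\Supp(w)$. In both situations Lemma~\ref{lower} and the type $A$ case show that $w$ is of kind (II).

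In the remaining cases we may assume that $a=\omega_L$ or $a=\zeta$. If $a=\omega_L$ then, by (R1) and (R2), the vertex $\sigma_K(z)v$ has the neighbour $ar$ outside $G^{\op}(v)$.

\smallskip
\emph{Case 2: $v$ is of kind (III).}
Number $\Supp(v)$ as $s_0,s_1,s_2$, so that $v=\zeta^{\pm1}$. Suppose that $a$ is also of kind (III). Then $K=\{s_0,s_1\}\subseteq D_L(v)$, so $v=\zeta^{-1}$, and $w$ is the third element of kind (IV).

Suppose that $a=\omega_L$. Since $K\subseteq D_L(v)$ is connected, $\sigma_K$ is trivial and there are three possibilities.
\begin{itemize}
\item $v=\zeta$ and $z=s_2$. Then $W$ has type $B_n$, and the path $s_0\zeta,\ \zeta s_0,\ \zeta s_1,\ ar$ is an obstruction.
\item $v=\zeta$ and $z=s_0$. Then $W$ has type $F_4$, and the path $\zeta s_1,\ \zeta s_0,\ s_0\zeta,\ ar$ is an obstruction.
\item $v=\zeta^{-1}$ and $z=s_0$. Then $s_0v$ has three neighbours.
\end{itemize}

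\smallskip
\emph{Case 3: $v=\omega_J*\omega_{J'}$ is polished.}
Each edge of $\Supp(v)$ lies in exactly one of $J$ and $J'$. If $v$ is a longest element, we take $J=\Supp(v)$ and $J'=\emptyset$. Otherwise we remove the isolated vertices from $J$ and from $J'$; this does not change $W_JW_{J'}$. The reversal $h$ of \eqref{pol} identifies the path $G(v)$ with $G^{\op}(v)$.

Let $B$ be the component of $J$ or of $J'$ that contains $z$. If $B\ne\Supp(v)$, let $b$ be the other end of $B$, with neighbours $b^+\in B$ and $b^-\notin B$. If $B\subseteq J$, then $b^-bb^+\notin W_JW_{J'}$ while $bb^+\le v$, so $b^-\notin D_L(v)$. If $B\subseteq J'$, then likewise $b^+\notin D_L(v)$. Since $K\subseteq D_L(v)$, one of the following holds:
\begin{itemize}
\item[(i)] $K\subseteq B\subseteq J$, and $sv=h(\sigma_B(s))$ for $s\in K$;
\item[(ii)] $K\subseteq B\setminus\{b,b^+\}\subseteq J'\setminus J$, the elements of $K$ commute with those of $J$, and $sv=h(s)$ for $s\in K$.
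\end{itemize}

In (ii), the set $K$ has three vertices of $\Supp(w)$ on one side and $r$ on the other. So it contains no edge labelled $4$, and $a=\omega_L$. The vertex $h(\sigma_K(z))$ has a neighbour outside $G^{\op}(v)$, so $\sigma_K(z)$ is an end of $\Supp(v)$. Hence $\sigma_K(z)=z$, which forces $K=\{z\}$. Then $w=\omega_{J\cup L}*\omega_{J'}$ is polished.

In (i), suppose first that $a=\zeta$, and write $K=\{z,y\}$. Here $\sigma_K$ and $\sigma_B$ are trivial. The vertex $ay$ is the middle vertex of $G^{\op}(a)$, and it is identified with $h(y)$. It has a neighbour outside $G^{\op}(v)$, so $y$ is an end of $\Supp(v)$. Thus $v=\omega_K$ and $w=\zeta$.

Finally, suppose that (i) holds and $a=\omega_L$. If $K=B$, then $w=\omega_{J\cup\{r\}}*\omega_{J'}$ is polished. Let $K\ne B$. As before, $\sigma_B\sigma_K(z)$ is an end of $\Supp(v)$. So $\sigma_K(z)$ is an end of $B$ lying in $K$, that is, $\sigma_K(z)=z$.
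\begin{itemize}
\item Let $B=\Supp(v)$. If $K=\{z\}$, then $w=\omega_L*\omega_B$ is polished. Otherwise $K$ contains an edge labelled $4$, with further vertices on both sides. Then $W$ has type $F_4$, and $w$ is the second element of kind (IV).
\item Let $B\ne\Supp(v)$. Then $\sigma_B(z)=z$, so $B$ contains an edge labelled $4$, with further vertices on both sides. Then $W$ has type $F_4$, $B=\{s_2,s_3\}$, and $w$ is the first element of kind (IV).\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{linear}
Let $W$ have type $A_n$, $B_n$ or $F_4$. For $w\in W$, the following are equivalent:
\begin{enumerate}
\item $w$ is self-dual;
\item $[e,w]^{\op}$ is isomorphic to a lower interval of $W$;
\item $w$ is rationally smooth and $G^{\op}(w)$ has no obstruction;
\item all factors of $w$ are basic.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Lemma~\ref{regular} and the remark after the definition of an obstruction. Assume (3). By Lemma~\ref{factors}, the factors of $w$ are attached one at a time by gluings along the empty set, and the same holds for their lower intervals as direct factors of $[e,w]$. So they have no obstruction, by (R2).

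They are also rationally smooth. Indeed, the average length in any lower interval $[e,x]$ is at least $\ell(x)/2$, with equality exactly when $x$ is rationally smooth \cite{Car}, and average lengths add in a product. Thus (4) follows from Proposition~\ref{noobstruction}. Lastly, (4) implies (1) by Lemma~\ref{factors} and Proposition~\ref{basicdual}.
\end{proof}

\begin{rem}
Theorem~\ref{duality} holds in all Coxeter groups, but our classification depends on Theorem~\ref{structure}. It does not cover $H_3$, $H_4$ or infinite groups. For reducible Weyl groups it covers only the simply laced case.
\end{rem}

\section{Pattern avoidance}

Let $W$ be a Weyl group. A \emph{parabolic subgroup} $P$ is generated by the reflections whose roots lie in a given subspace, and its rank is the dimension of the span of these roots. If $x_0$ is the shortest element of $wP$, then $x_0^{-1}w\in P$ is the \emph{pattern} of $w$ in $P$; see \cite{BP} and \cite{BiBr}. Since $P$ and its canonical generators are conjugate to some $(W_I,I)$, we may regard patterns as elements of $W$. Any property defined by avoiding a set of patterns passes from an element to its patterns.

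\begin{exa}\label{D5}
Let $W$ have type $D_5$, with Coxeter graph given by the path $s_1,s_2,s_3,s_4$ and a vertex $t$ joined to $s_2$. Consider
\[
\T=(\{t,s_2\},\{s_1,s_2\},\{s_2,s_3\},\{s_3,s_4\}),\qquad w=w_\T=s_2t\,s_2s_1\,s_3s_2\,s_3s_4s_3.
\]
The identifications in $\T^*$ are $s_2^{(1)}=s_1^{(2)}$ and $s_2^{(2)}=s_3^{(3)}=s_4^{(4)}$. Rename the generators $t^{(1)},s_2^{(1)},s_2^{(2)},s_2^{(3)},s_3^{(4)}$ as $s_4,s_3,s_2,s_1,t$. Then $\T^*$ becomes $\T$ read backwards, so $w_{\T^*}$ becomes $w^{-1}$, and $w$ is self-dual. However, the pattern of $w$ in $\langle s_1,s_2,s_3,s_4\rangle$ is $34521$, which is not self-dual by Example~\ref{D4}.
\end{exa}

So no set of patterns characterizes self-duality in Weyl groups. To see what survives, we use the following observation. If $t_1t_2=t_3t_4\ne e$ for reflections $t_i$, then the roots of $t_3$ and $t_4$ lie in the span of those of $t_1$ and $t_2$. Consequently:
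\begin{itemize}
\item[($\diamond$)] if three vertices of a $4$-cycle in the undirected Bruhat graph lie in a coset of a parabolic subgroup, then so does the fourth.
\end{itemize}

\begin{pro}\label{patterns}
If $[e,w]^{\op}$ is isomorphic to a lower interval of $W$, then so is $[e,p]^{\op}$ for every pattern $p$ of $w$.
\end{pro}
\begin{proof}
Let $f\colon[e,w]\to[e,w']$ be a reversal, let $p$ be the pattern of $w$ in $P$, and put $X=[e,w]\cap wP$. By Theorem~\ref{dyer}(2), $X$ is an order ideal for the Bruhat order of $P$. Let $d$ be the number of its atoms. They determine a coset $C\subseteq wP$ of a parabolic subgroup of rank $d$, with $X=[e,w]\cap C$. This $C$ is the only such coset of rank at most $d$ that contains $X$.

Every element of $X$ other than the minimum and the atoms lies on a $4$-cycle with three smaller elements of $X$. By ($\diamond$) and induction, $f(X)$ lies in a coset $C'$ of a parabolic subgroup of rank at most $d$. Apply the same argument to $f^{-1}$ and the ideal $X'=[e,w']\cap C'$, which has at most $d$ atoms. It shows that $f^{-1}(X')$ lies in a coset of rank at most $d$. This coset contains $X$, so it is $C$. Hence $f(X)=X'$.

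The Bruhat graphs of $X$ and $X'$ each have a unique source. Since $f$ reverses edges, each also has a unique sink. So both ideals are principal. The sink of $X$ is $w$, and therefore $X\cong[e,p]$.
\end{proof}

\begin{thm}
Let $W$ be an irreducible Weyl group. All patterns of self-dual elements of $W$ are self-dual if and only if $W$ has type $A_n$, $B_n$, $D_4$, $F_4$ or $G_2$. In type $B_n$, an element is self-dual if and only if all its patterns of rank at most $4$ are self-dual.
\end{thm}
\begin{proof}
The groups not listed have a standard parabolic subgroup of type $D_5$, so Example~\ref{D5} applies to them. In types $A_n$, $B_n$ and $F_4$ the first assertion follows from Proposition~\ref{patterns} and Theorem~\ref{linear}, and type $G_2$ is trivial.

In type $D_4$, a pattern $p$ of a self-dual element in a proper parabolic subgroup is rationally smooth, by Proposition~\ref{patterns} and Lemma~\ref{regular}. This subgroup is a standard parabolic subgroup of a group of type $A$. By rank-symmetry $[e,p]$ has at most three coatoms, and $G^{\op}(p)\cong G(p')$ for an element $p'$ of a simply laced group. So there is no obstruction, and $p$ is self-dual by Theorem~\ref{linear}.

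Now let $W$ have type $B_n$, and suppose that $w$ is not self-dual. If $w$ is not rationally smooth then, by \cite{BP}, it has a pattern of rank at most $4$ that is not rationally smooth, and hence not self-dual. Otherwise $G^{\op}(w)$ has an obstruction, which involves at most four coatoms $wt_i$. Let $P$ be the parabolic subgroup given by the span of the roots of the $t_i$. By ($\diamond$), the coset $wP$ contains all elements covered by two of these coatoms, as well as the dihedral intervals that make edges between them heavy. Covering relations of $W$ inside $wP$ are covering relations for the order of $P$. So the pattern of $w$ in $P$ has the same obstruction, and it is not self-dual.
\end{proof}

\end{document}
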